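\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathsf{Id}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\coev}{\mathsf{coev}}
\newcommand{\FPdim}{\mathsf{FPdim}}
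\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Vect}{\mathsf{vect}}

\title{Permutation orbifolds of non-semisimple modular categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M20, 18M15, 17B37}
\keywords{crossed braided extension, Frobenius--Perron object, gauging, modular tensor category, permutation orbifold}

\begin{document}

\begin{abstract}
We prove M\"uger's conjecture on permutation orbifolds without assuming semisimplicity: the permutation symmetry of a tensor power of any modular category can be gauged, and the result is again modular. More generally, we determine when a ribbon structure survives gauging by a finite group $G$. The only obstruction is a class in $H^2(G,\{\pm1\})$, and it is read off from the action of $G$ on a single simple projective object.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

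In this article we show that permutation orbifolds exist for all modular tensor categories, semisimple or not. The ground field is $\CC$, and all groups are finite.

\smallskip

We start with the construction under study; the terminology is reviewed in Section~\ref{sec:prelim}. Following Kerler--Lyubashenko \cite{KL} and Shimizu \cite{Shi}, a \emph{modular category} is a ribbon finite tensor category with trivial M\"uger center.

\begin{definition}[Definition~\ref{def:extension}]
Let a group $G$ act on a non-degenerate braided finite tensor category $\cB$. An \emph{extension} of the action is a faithfully graded $G$-crossed braided finite tensor category $\cE$ whose neutral component is $\cB$, with the given action. The equivariantization $\cE^G$ is called a \emph{gauging} of $\cB$.
\end{definition}

Gauging is the categorical counterpart of the orbifold construction in conformal field theory, and it is a source of new non-degenerate categories \cite{CGPW}. An extension need not exist, as there is an obstruction in $H^4(G,\CC^\times)$ \cite{ENO10, DN21}. A chiral conformal field theory, however, has permutation orbifolds. This led M\"uger \cite{Mue} to conjecture that, for a semisimple modular category $\cD$, the permutation action of $S_n$ on $\cD^{\boxtimes n}$ has an extension. The case $n=2$ was studied in \cite{BFRS, BS, EJP}, and Gannon--Jones \cite{GJ} proved the conjecture for all $n$ and all non-degenerate braided fusion categories.

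\smallskip

Logarithmic conformal field theory suggests the same statement for non-semisimple modular categories, and to our knowledge this has remained open. Here one must settle two points: that an extension exists, and that the gauging is ribbon. The second point is not a formality. For unitary fusion categories it follows from positivity of dimensions, but in the non-semisimple setting all projective objects have dimension zero. Even fusion categories need not be pivotal \cite{LZ}, and pivotal ones need not admit a spherical structure \cite{LWZ}. Obstructions to extending these structures along graded extensions of fusion categories are developed in \cite{CJN}.

\smallskip

Our main result settles both points.

\begin{theorem}[Theorems~\ref{thm:exist} and~\ref{thm:main}]\label{thm:intro-main}
Let $\cD$ be a non-degenerate braided finite tensor category, and let $G$ be a subgroup of $S_n$.
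\begin{enumerate}
\item The permutation action of $G$ on $\cD^{\boxtimes n}$ has an extension.
\item If $\cD$ is modular, then the gauging $\cE^G$ is modular for every such extension $\cE$. It has a canonical ribbon structure extending that of $(\cD^{\boxtimes n})^G$, and its Frobenius--Perron dimension is $|G|^2\,\FPdim(\cD)^n$.
\end{enumerate}
\end{theorem}

Part (1) combines the extension theory of Davydov--Nikshych \cite{DN21} with gauging in stages, an idea from the semisimple setting \cite{CGPW, GJ}. Part (2) rests on a criterion that applies to any group action. To state it, recall that Etingof--Gelaki--Nikshych--Ostrik \cite{EGNO26} recently attached to each modular category a self-dual simple projective object $Q$, the \emph{Frobenius--Perron object} [Theorem~\ref{thm:FP}]. It is the unit object for a unitary modular fusion category, and the Steinberg module for a small quantum group. We show that this one object controls the ribbon structures on all gaugings.

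\begin{theorem}[Theorem~\ref{thm:criterion}]\label{thm:intro-criterion}
Let $G$ act on a modular category $\cB$ by ribbon autoequivalences, and let $\cE$ be an extension of the action. Then the ribbon structures on $\cE^G$ extending that of $\cB^G$ are in bijection with the self-dual $G$-equivariant structures on the Frobenius--Perron object of $\cB$. They exist if and only if a certain class in $H^2(G,\{\pm1\})$ vanishes, and this class depends only on the action.
\end{theorem}

The proof evaluates open Hopf links on $Q$, with the closed component taken from a twisted sector of $\cE$. These links never vanish, even when the closed component has dimension zero, so they can be used to normalize pivotal structures. For a permutation action, the Frobenius--Perron object is $Q^{\boxtimes n}$, and its tautological equivariant structure is self-dual.

\smallskip

The same arguments give further modular gaugings.

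\begin{corollary}[Corollaries~\ref{cor:odd} and~\ref{cor:wreath}]
Let $G$ act on a modular category $\cB$ by ribbon autoequivalences, and suppose that the action has an extension.
\begin{enumerate}
\item If $|G|$ is odd, then every gauging of $\cB$ by $G$ is modular.
\item The action of $G\wr S_n$ on $\cB^{\boxtimes n}$ has an extension. If the ribbon structure extends to a gauging by $G$, then it extends to every gauging by $G\wr S_n$.
\end{enumerate}
\end{corollary}

In Section~\ref{sec:examples} we apply these results to small quantum groups, and we show that the obstruction in Theorem~\ref{thm:intro-criterion} can be non-zero.

\section{Preliminaries on crossed braided categories}\label{sec:prelim}

Here we collect the material on modular categories [Section~\ref{sec:modular}], the Frobenius--Perron object [Section~\ref{sec:FP}], crossed braided categories [Section~\ref{sec:crossed}], and their extension theory [Section~\ref{sec:ext}] that is needed later. General references are \cite{EGNO15, DGNO, Tur}. We suppress associativity constraints and the structure isomorphisms of monoidal functors and of group actions.

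\subsection{Pivotal structures and modular categories}\label{sec:modular}
Let $\cC$ be a finite tensor category. The left dual $X^*$ of an object $X$ comes with morphisms $\ev_X\colon X^*\otimes X\to\one$ and $\coev_X\colon \one\to X\otimes X^*$. We write
$$\Phi:=(-)^{**}$$
for the double dual, a tensor autoequivalence that commutes canonically with every tensor functor. A \emph{pivotal structure} is a monoidal natural isomorphism $j\colon \id\to\Phi$. We often use that tensoring with a non-zero object is a faithful functor.

\smallskip

Given an isomorphism $i\colon M\to\Phi M$, the \emph{left partial trace} of $f\colon M\otimes Y\to M\otimes Y'$ is
$$\tr_{M,i}(f):=(\ev_M\otimes\id_{Y'})(\id_{M^*}\otimes f)(\id_{M^*}\otimes i^{-1}\otimes\id_Y)(\coev_{M^*}\otimes \id_Y)\colon Y\to Y'.$$
For $\lambda\in\CC^\times$ and an isomorphism $i'\colon N\to \Phi N$, we have
\begin{equation}\label{eq:trace}
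\tr_{M,\lambda i}=\lambda^{-1}\,\tr_{M,i},\qquad\qquad \tr_{M\otimes N,\,i\otimes i'}=\tr_{N,i'}\circ\tr_{M,i}.
\end{equation}

Now let $(\cB,c)$ be a braided finite tensor category. Objects $X,Y$ \emph{centralize} each other if $c_{Y,X}\,c_{X,Y}=\id_{X\otimes Y}$, and an object is \emph{transparent} if it centralizes all objects. We call $\cB$ \emph{non-degenerate} if each transparent object is a direct sum of copies of $\one$. This is equivalent to factorizability \cite{Shi}, and so it is preserved by Deligne products. A pivotal structure $j$ on $\cB$ corresponds to the twist $\theta=u^{-1}j$, where $u$ is the Drinfeld isomorphism. We say that $j$ is a \emph{ribbon structure} if $\theta_{X^*}=(\theta_X)^*$ for all $X$. A \emph{modular category} is then a pair $(\cB,j)$ with $\cB$ non-degenerate and $j$ ribbon.

\subsection{The Frobenius--Perron object}\label{sec:FP}
The next result builds on the existence of simple projective objects, due to Gainutdinov--Runkel \cite{GR}. In the semisimple case, the object below goes back to the proof of \cite[Proposition~8.22]{ENO05}.

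\begin{theorem}[{\cite[Proposition~3.2 and Section~4]{EGNO26}}]\label{thm:FP}
Let $\cB$ be a non-degenerate braided finite tensor category with a pivotal structure $j$.
\begin{enumerate}
\item Up to isomorphism, there is a unique simple projective object $Q$ of $\cB$ such that
\begin{equation}\label{eq:FP}
\tr_{X,j_X}(c_{Q,X}\,c_{X,Q})=\FPdim(X)\,\id_Q\qquad\text{for all }X\in\cB.
\end{equation}
\item The pivotal structure $j$ is ribbon if and only if $Q\cong Q^*$. \qed
\end{enumerate}
\end{theorem}

We call $Q$ the \emph{Frobenius--Perron object} of $(\cB,j)$. The left side of \eqref{eq:FP} depends only on the class of $X$ in the Grothendieck group \cite{GR}, and it is multiplicative for external products. By uniqueness, the Frobenius--Perron object of $(\cB^{\boxtimes n},j^{\boxtimes n})$ is therefore $Q^{\boxtimes n}$.

\subsection{Crossed braided categories and gauging}\label{sec:crossed}
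Let $T=(T_g)_{g\in G}$ be an action of a group $G$ on a finite tensor category $\cC$ by tensor autoequivalences. An \emph{equivariant structure} on an object $Y$ is a family of isomorphisms $v_g\colon Y\to T_gY$ with
$$v_{gh}=T_g(v_h)\,v_g\qquad\text{for all } g,h\in G.$$
The pairs $(Y,v)$ form a finite tensor category $\cC^G$, the \emph{equivariantization}. It contains $\Rep(G)$ as the subcategory of objects lying over direct sums of copies of $\one$. Each object $Y$ of $\cC$ is a direct summand of the underlying object $\bigoplus_g T_gY$ of an equivariant one. Since taking $G$-invariants is exact, $(Y,v)$ is projective whenever $Y$ is. The dual of $(Y,v)$ is $(Y^*,v^\vee)$, where $v_g^\vee:=(v_g^{-1})^*$.

A pivotal structure $j$ on $\cC$ is \emph{$G$-invariant} if $T_g(j_X)=j_{T_gX}$ for all $g$ and $X$. In this case it induces a pivotal structure on $\cC^G$. For a braided action on a ribbon category, invariance means that each $T_g$ is a ribbon autoequivalence.

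\smallskip

A \emph{$G$-crossed braided} finite tensor category is a $G$-graded finite tensor category $\cE=\bigoplus_{g}\cE_g$ with an action $T$ such that $T_g(\cE_h)\subseteq\cE_{ghg^{-1}}$, along with natural isomorphisms
$$c_{M,N}\colon M\otimes N\to T_gN\otimes M\qquad (M\in\cE_g,\ N\in\cE).$$
These are compatible with $T$ and satisfy, for $M\in\cE_g$, $N\in\cE_h$ and $L\in\cE$,
\begin{equation}\label{eq:hex}
\begin{aligned}
c_{M,N\otimes L}&=(\id_{T_gN}\otimes c_{M,L})(c_{M,N}\otimes\id_L),\\
c_{M\otimes N,L}&=(c_{M,T_hL}\otimes\id_N)(\id_M\otimes c_{N,L}).
\end{aligned}
\end{equation}
The category $\cE^G$ is braided. For objects $(X,x)$ and $(Y,v)$ with $X=\bigoplus_g X_g$, the braiding is
\begin{equation}\label{eq:braiding}
\textstyle\bigoplus_g\,(v_g^{-1}\otimes\id_{X_g})\,c_{X_g,Y}.
\end{equation}

\begin{definition}\label{def:extension}
Let $T$ be a braided action of $G$ on a non-degenerate braided finite tensor category $\cB$. An \emph{extension} of $T$ is a $G$-crossed braided finite tensor category $\cE$, with $\cE_g\neq0$ for all $g$, together with an identification of $\cE_e$ with $\cB$ as braided categories with $G$-action. We refer to $\cE^G$ as a \emph{gauging} of $\cB$ by $G$.
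\end{definition}

The following facts are standard in the semisimple case; cf.\ \cite[Section~4.4]{DGNO}.

\begin{lemma}\label{lem:basic}
Let $\cE$ be a $G$-crossed braided finite tensor category.
\begin{enumerate}
\item The objects of $\cE^G$ that centralize $\Rep(G)$ are those of $(\cE_e)^G$.
\item If $\cE^G$ is non-degenerate, then $\cE_g\ne0$ for all $g\in G$.
\item If $\cE$ is an extension of an action on $\cB$, then $\cE^G$ is non-degenerate, and its Frobenius--Perron dimension is $|G|^2\,\FPdim(\cB)$.
\item We have $\Phi(c_{M,N})=c_{\Phi M,\Phi N}$ for all homogeneous $M,N\in\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:braiding}, the double braiding of $(X,x)$ with $V\in\Rep(G)$ acts on $X_g\otimes V$ through the action of $g^{\pm1}$ on $V$. This gives (1). The set $K=\{g \mid \cE_g\neq0\}$ is a normal subgroup of $G$, and the same formula shows that the transparent objects of $\cE^G$ in $\Rep(G)$ are those of $\Rep(G/K)$. This gives (2).

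For (3), a transparent object of $\cE^G$ lies in $\cB^G$ by (1). Its underlying object centralizes all underlying objects of $\cB^G$, hence all objects of $\cB$. So it lies in $\Rep(G)$, and it is a sum of copies of $\one$ because $K=G$. A faithful extension and an equivariantization each multiply the Frobenius--Perron dimension by $|G|$.

The identity in (4) holds in any rigid braided category, and thus in $\cE^G$. By \eqref{eq:braiding}, it holds when $M$ is a homogeneous component of an equivariant object and $N$ underlies an equivariant object. It passes to direct summands by naturality.
\end{proof}

\begin{theorem}[{\cite[Theorems~4.18 and~4.44]{DGNO}}]\label{thm:deq}
Equivariantization is a $2$-equivalence from finite tensor categories with a $G$-action to finite tensor categories over $\Rep(G)$. It restricts to a $2$-equivalence from $G$-crossed braided finite tensor categories to braided finite tensor categories containing $\Rep(G)$. \qed
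\end{theorem}

The inverse, \emph{de-equivariantization}, sends a category to the modules over the algebra of functions on $G$.

\subsection{Existence of extensions}\label{sec:ext}
Let $\cB$ be non-degenerate. The categorical group of invertible exact $\cB$-module categories is then equivalent to that of braided autoequivalences of $\cB$. Indeed, the canonical functor between them is bijective on isomorphism classes by \cite[Section~4]{DN13} (see also \cite{SY}), and on automorphisms by \cite[Lemma~5.1]{EGNO26}. The classification of graded extensions of finite tensor categories in \cite{DN21} thus takes the form below. For fusion categories it is due to Etingof--Nikshych--Ostrik \cite{ENO10}.

\begin{theorem}[{\cite[Sections~2 and~8]{DN21}}]\label{thm:DN}
Let $T$ be a braided action of $G$ on a non-degenerate braided finite tensor category $\cB$.
\begin{enumerate}
\item There is a class $o(T)\in H^4(G,\CC^\times)$, compatible with restriction to subgroups, that vanishes if and only if $T$ has an extension.
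\item Let $\cE$ be an extension of $T$, and take $g,h\in G$. Then $N\mapsto(-\otimes N)$ is an equivalence from $\cE_h$ to the category of right exact left $\cB$-module functors $\cE_g\to\cE_{gh}$. Likewise, $M\mapsto(M\otimes-)$ is an equivalence from $\cE_g$ to the category of right exact right $\cB$-module functors $\cE_h\to\cE_{gh}$. \qed
\end{enumerate}
\end{theorem}

Part (2) expresses that the $\cE_g$ are invertible $\cB$-bimodule categories with $\cE_g\boxtimes_\cB\cE_h\simeq\cE_{gh}$. In particular, every endomorphism of the identity functor of $\cE_g$, viewed as either a left or a right $\cB$-module functor, is a scalar.

\section{Ribbon structures on gauged categories}\label{sec:ribbon}

This section contains the proof of Theorem~\ref{thm:intro-criterion}. We first extend a pivotal structure to each twisted sector separately [Section~\ref{sec:sector}]. We then use crossed Hopf links to decide when the resulting family is monoidal [Section~\ref{sec:hopf}], and finally when it is ribbon [Section~\ref{sec:criterion}].

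\begin{notation}\label{not:setup}
Throughout this section, we fix the following.
\begin{itemize}
\item $\cB$ is a non-degenerate braided finite tensor category with a braided action $T$ of $G$.
\item $j$ is a $G$-invariant pivotal structure on $\cB$, with Frobenius--Perron object $Q$.
\item $\cE$ is an extension of $T$.
\end{itemize}
For $g\in G$, a natural isomorphism $i\colon\id_{\cE_g}\to\Phi|_{\cE_g}$ is called \emph{$j$-linear} if $i_{X\otimes M}=j_X\otimes i_M$ for all $X\in\cB$ and $M\in\cE_g$.
\end{notation}

\subsection{Extending a pivotal structure to a twisted sector}\label{sec:sector}
The two lemmas here are analogues, for crossed braided finite tensor categories, of the obstruction theory in \cite{CJN}.

\begin{lemma}\label{lem:sector}
For each $g\in G$ there is a $j$-linear isomorphism $i$ on $\cE_g$, and it is unique up to a non-zero scalar. It also satisfies $i_{M\otimes X}=i_M\otimes j_X$ for all $M\in\cE_g$ and $X\in\cB$.
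\end{lemma}

\begin{proof}
The isomorphisms $j_X\otimes\id_{\Phi M}\colon X\otimes\Phi M\to\Phi(X\otimes M)$ make $\Phi|_{\cE_g}$ a left $\cB$-module autoequivalence. By Theorem~\ref{thm:DN}(2), there are an object $A\in\cB$ and a natural isomorphism
$$\eta_M\colon M\otimes A\to\Phi M\qquad\text{with}\qquad\eta_{X\otimes M}=j_X\otimes\eta_M.$$
We claim that $A$ is transparent. For $X\in\cB$ and $M\in\cE_g$, set
$$e_{X,M}:=c_{M,X}\,c_{X,M}\colon X\otimes M\to T_gX\otimes M.$$
Then we compute
\begin{align*}
(j_{T_gX}\otimes\eta_M)(e_{X,M}\otimes\id_A)
&=\Phi(e_{X,M})\,(j_X\otimes\eta_M)\\
&=e_{\Phi X,\Phi M}\,(j_X\otimes\eta_M)\\
&=(T_g(j_X)\otimes\eta_M)\,e_{X,M\otimes A}.
\end{align*}
The first equality is the naturality of $\eta$, the second is Lemma~\ref{lem:basic}(4), and the third is the naturality of $e$. Since $j$ is $G$-invariant, we obtain $e_{X,M}\otimes\id_A=e_{X,M\otimes A}$. On the other hand, \eqref{eq:hex} gives
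$$e_{X,M\otimes A}=(c_{M,X}\otimes\id_A)(\id_M\otimes c_{A,X}\,c_{X,A})(c_{X,M}\otimes\id_A).$$
Taking $M\neq0$, we get $c_{A,X}\,c_{X,A}=\id$, as claimed.

So $A$ is a direct sum of copies of $\one$. As $-\otimes A$ is an equivalence, $A\cong\one$, and $\eta$ yields a $j$-linear isomorphism $i$. Two such isomorphisms differ by an automorphism of the identity left module functor of $\cE_g$, which is a scalar. Finally,
$$i_{M\otimes X}\,c_{X,M}=\Phi(c_{X,M})\,i_{X\otimes M}=c_{\Phi X,\Phi M}\,(j_X\otimes i_M)=(i_M\otimes j_X)\,c_{X,M},$$
and this proves the last statement.
\end{proof}

By a \emph{$j$-linear family} we mean a choice $i=(i^g)_{g\in G}$ of a $j$-linear isomorphism on each $\cE_g$, with $i^e=j$. Every pivotal structure on $\cE$ that extends $j$ is such a family.

\begin{lemma}\label{lem:omega}
Let $i$ be a $j$-linear family. For $g,h\in G$ there is a scalar $\omega_i(g,h)\in\CC^\times$ such that
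$$i^{gh}_{M\otimes N}=\omega_i(g,h)\;i^g_M\otimes i^h_N\qquad\text{for all }M\in\cE_g,\ N\in\cE_h.$$
In particular, $i$ is a pivotal structure on $\cE$ if and only if $\omega_i=1$. In this case it is $G$-invariant.
\end{lemma}

\begin{proof}
Consider the natural automorphism $\lambda_{M,N}:=(i^g_M\otimes i^h_N)^{-1}\,i^{gh}_{M\otimes N}$ of $M\otimes N$. By Lemma~\ref{lem:sector}, for $X\in\cB$ we have
$$\lambda_{X\otimes M,N}=\id_X\otimes\lambda_{M,N},\qquad\qquad\lambda_{M,N\otimes X}=\lambda_{M,N}\otimes\id_X.$$
The first identity says that $\lambda_{-,N}$ is an automorphism of the left module functor $-\otimes N$. By Theorem~\ref{thm:DN}(2), $\lambda_{M,N}=\id_M\otimes\nu_N$ for a unique automorphism $\nu_N$ of $N$, which is natural in $N$. The second identity says that $\nu$ is an automorphism of the identity right module functor of $\cE_h$. So $\nu$ is a scalar.

Now suppose that $i$ is a pivotal structure. For $M\in\cE_g$ non-zero and $N$ homogeneous, naturality and Lemma~\ref{lem:basic}(4) give
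$$(i_{T_gN}\otimes i_M)\,c_{M,N}=c_{\Phi M,\Phi N}\,(i_M\otimes i_N)=(T_g(i_N)\otimes i_M)\,c_{M,N}.$$
Hence $i_{T_gN}=T_g(i_N)$.
\end{proof}

\subsection{Crossed Hopf links}\label{sec:hopf}
Take $M\in\cE_g$, an isomorphism $\iota\colon M\to\Phi M$, and $Y\in\cB$. We define
\begin{gather*}
\mu_{M,Y}:=c_{T_gY,M}\,c_{M,Y}\colon M\otimes Y\to M\otimes T_gY,\\
\mathsf H(M,\iota)_Y:=\tr_{M,\iota}(\mu_{M,Y})\colon Y\to T_gY.
\end{gather*}
The morphism $\mathsf H(M,\iota)_Y$ is natural in $Y$. For $g=e$, equation \eqref{eq:FP} reads
\begin{equation}\label{eq:FP2}
\mathsf H(X,j_X)_Q=\FPdim(X)\,\id_Q.
\end{equation}

\begin{lemma}\label{lem:mult}
Let $M\in\cE_g$ and $N\in\cE_h$, with isomorphisms $\iota\colon M\to\Phi M$ and $\iota'\colon N\to\Phi N$. Then for all $Y\in\cB$,
$$\mathsf H(M\otimes N,\iota\otimes\iota')_Y=T_g\big(\mathsf H(N,\iota')_Y\big)\circ\mathsf H(M,\iota)_Y.$$
\end{lemma}

\begin{proof}
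By \eqref{eq:hex},
$$\mu_{M\otimes N,Y}=(\id_M\otimes c_{T_{gh}Y,N})(\mu_{M,T_hY}\otimes\id_N)(\id_M\otimes c_{N,Y}).$$
Applying $\tr_{M,\iota}$ and using the naturality of $c_{-,N}$, we get
$$c_{T_{gh}Y,N}\,\big(\mathsf H(M,\iota)_{T_hY}\otimes\id_N\big)\,c_{N,Y}=\big(\id_N\otimes\mathsf H(M,\iota)_{T_hY}\big)\,\mu_{N,Y}.$$
Next apply $\tr_{N,\iota'}$. By \eqref{eq:trace}, the left side of the statement equals $\mathsf H(M,\iota)_{T_hY}\circ\mathsf H(N,\iota')_Y$. This is the right side, by the naturality of $\mathsf H(M,\iota)$.
\end{proof}

The next result is the key step. It replaces the normalization by non-zero dimensions that is available for fusion categories.

\begin{proposition}\label{prop:key}
Let $i$ be a $j$-linear family. For each $g\in G$ there is an isomorphism $v^i_g\colon Q\to T_gQ$ such that
\begin{equation}\label{eq:v}
\mathsf H(M,i^g_M)_Q=\FPdim(M)\,v^i_g\qquad\text{for all }M\in\cE_g.
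\end{equation}
Moreover, $v^i_e=\id_Q$, and for all $g,h\in G$,
\begin{equation}\label{eq:vmult}
T_g(v^i_h)\,v^i_g=\omega_i(g,h)\,v^i_{gh}.
\end{equation}
\end{proposition}

\begin{proof}
For a non-zero object $M\in\cE_g$, put $v(M):=\FPdim(M)^{-1}\,\mathsf H(M,i^g_M)_Q$. Lemmas~\ref{lem:omega} and~\ref{lem:mult}, together with \eqref{eq:trace}, give
\begin{equation}\label{eq:vMN}
T_g(v(N))\,v(M)=\omega_i(g,h)\,v(M\otimes N)
\end{equation}
for all non-zero $M\in\cE_g$ and $N\in\cE_h$. Take $h=g^{-1}$ and fix $N$. Then $M\otimes N$ lies in $\cB$, so $v(M\otimes N)=\id_Q$ by \eqref{eq:FP2}. Thus both factors on the left side of \eqref{eq:vMN} are non-zero morphisms between simple objects. So they are isomorphisms, and
$$v(M)=\omega_i(g,g^{-1})\,T_g(v(N))^{-1}$$
does not depend on $M$. This defines $v^i_g$. Now \eqref{eq:vmult} is \eqref{eq:vMN}, and $v^i_e=\id_Q$ is \eqref{eq:FP2}.
\end{proof}

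\begin{theorem}\label{thm:pivotal}
Retain Notation~\ref{not:setup}. The following sets are in bijection:
\begin{enumerate}
\item[(a)] pivotal structures on $\cE$ that extend $j$;
\item[(b)] pivotal structures on $\cE^G$ that extend the pivotal structure of $\cB^G$ induced by $j$;
\item[(c)] equivariant structures $v$ on $Q$.
\end{enumerate}
For the pivotal structure corresponding to $v$, the Frobenius--Perron object of $\cE^G$ is $(Q,v)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sector}, any two $j$-linear families differ by scalars $\lambda_g\in\CC^\times$ with $\lambda_e=1$. Replacing $i^g$ by $\lambda_g\,i^g$ replaces $v^i_g$ by $\lambda_g^{-1}v^i_g$. Since $Q$ is simple, $i\mapsto v^i$ is a bijection from $j$-linear families to families of isomorphisms $v_g\colon Q\to T_gQ$ with $v_e=\id_Q$. By Lemma~\ref{lem:omega} and \eqref{eq:vmult}, $i$ is a pivotal structure exactly when $v^i$ is an equivariant structure. This matches (a) with (c).

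The double dual of $\cE^G$ is the equivariantization of that of $\cE$. So by Theorem~\ref{thm:deq}, the $G$-invariant pivotal structures on $\cE$ correspond to the pivotal structures on $\cE^G$ that restrict to the standard one on $\Rep(G)$. The same holds for $\cB$, compatibly with restriction. All structures in (a) are $G$-invariant by Lemma~\ref{lem:omega}, and all structures in (b) are standard on $\Rep(G)\subseteq\cB^G$. This matches (a) with (b).

Finally, let $i$ be as in (a), and put $v=v^i$. The category $\cE^G$ is non-degenerate by Lemma~\ref{lem:basic}(3). The object $Q$ is simple and projective in the direct summand $\cB$ of $\cE$, so $(Q,v)$ is simple and projective in $\cE^G$. Take $(X,x)\in\cE^G$ with $X=\bigoplus_gX_g$. By \eqref{eq:braiding}, its double braiding with $(Q,v)$ restricts on $X_g\otimes Q$ to
$$c_{Q,X_g}\,(v_g^{-1}\otimes\id_{X_g})\,c_{X_g,Q}=(\id_{X_g}\otimes v_g^{-1})\,\mu_{X_g,Q}.$$
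Partial traces in $\cE^G$ are computed in $\cE$. So by \eqref{eq:v}, the partial trace over $(X,x)$ is
$$\textstyle\sum_g v_g^{-1}\,\mathsf H(X_g,i^g_{X_g})_Q=\sum_g\FPdim(X_g)\,\id_Q=\FPdim(X,x)\,\id_Q.$$
By Theorem~\ref{thm:FP}(1), $(Q,v)$ is the Frobenius--Perron object.
\end{proof}

\subsection{The criterion for modularity}\label{sec:criterion}
Assume now that $j$ is ribbon, and fix an isomorphism $f\colon Q\to Q^*$, which exists by Theorem~\ref{thm:FP}(2). The construction in this paragraph does not involve $\cE$. Each $T_g$ preserves the braiding, the pivotal structure and Frobenius--Perron dimensions, so $T_gQ\cong Q$ by Theorem~\ref{thm:FP}(1). Call an isomorphism $v_g\colon Q\to T_gQ$ \emph{balanced} if
$$v_g^\vee\,f=T_g(f)\,v_g.$$
This does not depend on $f$, which is unique up to a scalar. Multiplying $v_g$ by $\lambda$ multiplies $v_g^\vee$ by $\lambda^{-1}$. Hence there are exactly two balanced isomorphisms for each $g$, and they differ by a sign. If $v_g$ and $v_h$ are balanced, then so is $T_g(v_h)\,v_g$, because
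$$\big(T_g(v_h)\,v_g\big)^\vee f=T_g(v_h^\vee)\,v_g^\vee\,f=T_g(v_h^\vee\,f)\,v_g=T_{gh}(f)\,T_g(v_h)\,v_g.$$

\begin{definition}[$w(T)$]\label{def:w}
Choose a balanced isomorphism $v_g$ for each $g\in G$. We define $w(T)\in H^2(G,\{\pm1\})$ to be the class of the $2$-cocycle $w$ given by
$$T_g(v_h)\,v_g=w(g,h)\,v_{gh}.$$
\end{definition}

Other choices change $w$ by a coboundary, and $w(T)$ is compatible with restriction to subgroups. We call an equivariant structure $v$ on $Q$ \emph{self-dual} if $(Q,v)\cong(Q,v)^*$ in $\cB^G$.

\begin{theorem}\label{thm:criterion}
Let $T$ be an action of $G$ on a modular category $\cB$ by ribbon autoequivalences, and let $\cE$ be any extension of $T$.
\begin{enumerate}
\item The ribbon structures on $\cE^G$ extending that of $\cB^G$ are in bijection with the self-dual equivariant structures on $Q$.
\item Such ribbon structures exist if and only if $w(T)=0$. In this case they form a torsor over $\Hom(G,\{\pm1\})$, and each of them makes $\cE^G$ a modular category.
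\item The pivotal structure of $\cB^G$ extends to $\cE^G$ if and only if the image of $w(T)$ in $H^2(G,\CC^\times)$ vanishes.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorem~\ref{thm:pivotal}, and from Theorem~\ref{thm:FP}(2) applied to $\cE^G$.

An isomorphism $(Q,v)\to(Q^*,v^\vee)$ is a scalar multiple of $f$. So $v$ is self-dual exactly when every $v_g$ is balanced. Fix balanced isomorphisms $v_g$, with cocycle $w$. The equivariant structures on $Q$ are the families $(\lambda_gv_g)_g$, where $\lambda_g\in\CC^\times$ and
$$\lambda_g\,\lambda_h\,w(g,h)=\lambda_{gh}\qquad\text{for all }g,h\in G.$$
The self-dual ones are those with all $\lambda_g\in\{\pm1\}$. Now (2) follows from (1) and Lemma~\ref{lem:basic}(3), and (3) follows from Theorem~\ref{thm:pivotal}.
\end{proof}

For $|G|$ odd, both $H^2(G,\{\pm1\})$ and $\Hom(G,\{\pm1\})$ are trivial. So we obtain the result below.

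\begin{corollary}\label{cor:odd}
Let a group $G$ of odd order act on a modular category $\cB$ by ribbon autoequivalences. Then every gauging of $\cB$ by $G$ has a unique ribbon structure extending that of $\cB^G$. \qed
\end{corollary}

\section{Gauging permutation actions}\label{sec:perm}

We now prove Theorem~\ref{thm:intro-main}. We show that wreath products can be gauged in stages [Section~\ref{sec:stages}], deduce that permutation actions have extensions [Section~\ref{sec:exist}], and then apply Theorem~\ref{thm:criterion} [Section~\ref{sec:mod}].

\subsection{Gauging in stages}\label{sec:stages}
For a braided finite tensor category $\cD$ and a subgroup $\Gamma\leq S_n$, the symmetry of the Deligne product gives a braided action of $\Gamma$ on $\cD^{\boxtimes n}$, the \emph{permutation action}. Each object $X^{\boxtimes n}$ carries a tautological equivariant structure. This defines a monoidal, but non-additive, functor
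$$\mathsf P\colon\cD\to(\cD^{\boxtimes n})^\Gamma,\qquad X\mapsto X^{\boxtimes n}.$$
Being monoidal, $\mathsf P$ sends self-dual objects to self-dual objects.

More generally, a braided action $T$ of $G$ on $\cB$ gives a braided action $T\wr\Gamma$ of $G\wr\Gamma=G^n\rtimes\Gamma$ on $\cB^{\boxtimes n}$. Taking equivariant objects first for $G^n$ and then for $\Gamma$ gives braided equivalences
\begin{equation}\label{eq:stages}
(\cB^{\boxtimes n})^{G\wr\Gamma}\simeq\big((\cB^G)^{\boxtimes n}\big)^\Gamma,\qquad\qquad\Rep(G\wr\Gamma)\simeq\big(\Rep(G)^{\boxtimes n}\big)^\Gamma,
\end{equation}
and the first restricts to the second.

\smallskip

The lemma below adapts sequential gauging \cite{CGPW} to finite tensor categories.

\begin{lemma}\label{lem:stages}
Let $T$ be a braided action of $G$ on a non-degenerate braided finite tensor category $\cB$. Suppose that $T$ has an extension $\cE$, and put $\cD:=\cE^G$. If the permutation action of $\Gamma\leq S_n$ on $\cD^{\boxtimes n}$ has an extension, then so does $T\wr\Gamma$.
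\end{lemma}

\begin{proof}
Write $W:=G\wr\Gamma$, and let $\cG$ be a gauging of $\cD^{\boxtimes n}$ by $\Gamma$. By Lemma~\ref{lem:basic}(3), $\cD$ and $\cG$ are non-degenerate. By \eqref{eq:stages}, we have full braided subcategories
$$\Rep(\Gamma)\ \subseteq\ \Rep(W)\ \subseteq\ (\cB^{\boxtimes n})^W\ \subseteq\ (\cD^{\boxtimes n})^\Gamma\ \subseteq\ \cG.$$

We claim that the objects of $\cG$ centralizing $\Rep(W)$ are those of $(\cB^{\boxtimes n})^W$. The latter objects do centralize $\Rep(W)$. Conversely, let $X\in\cG$ centralize $\Rep(W)$. It centralizes $\Rep(\Gamma)$, so it lies in $(\cD^{\boxtimes n})^\Gamma$ by Lemma~\ref{lem:basic}(1). Every representation of $G^n$ is a direct summand of the restriction of a representation of $W$. Hence the underlying object of $X$ in $\cD^{\boxtimes n}=(\cE^{\boxtimes n})^{G^n}$ centralizes $\Rep(G^n)$. By Lemma~\ref{lem:basic}(1) again, this object lies in $(\cB^G)^{\boxtimes n}$. The claim now follows from \eqref{eq:stages}.

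By Theorem~\ref{thm:deq}, $\cG\simeq\mathcal F^{\,W}$ for a $W$-crossed braided finite tensor category $\mathcal F$. By the claim and Lemma~\ref{lem:basic}(1), we have $(\mathcal F_e)^W\simeq(\cB^{\boxtimes n})^W$ as braided categories containing $\Rep(W)$. De-equivariantizing, $\mathcal F_e\simeq\cB^{\boxtimes n}$ as braided categories with $W$-action. The grading of $\mathcal F$ is faithful by Lemma~\ref{lem:basic}(2). So $\mathcal F$ is an extension of $T\wr\Gamma$.
\end{proof}

\subsection{Existence of permutation extensions}\label{sec:exist}
No pivotal structure is needed for the next result. For fusion categories it is the theorem of Gannon--Jones \cite{GJ}.

\begin{theorem}\label{thm:exist}
Let $\cD$ be a non-degenerate braided finite tensor category, and let $G\leq S_n$. Then the permutation action of $G$ on $\cD^{\boxtimes n}$ has an extension.
\end{theorem}

\begin{proof}
Let $p$ be a prime, and let $C_p\leq S_p$ be generated by a $p$-cycle. We have $H^4(C_p,\CC^\times)\cong H^5(C_p,\ZZ)=0$. So by Theorem~\ref{thm:DN}(1), the permutation action of $C_p$ on the $p$-th power of any non-degenerate category has an extension.

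Define subgroups $W_k\leq S_{p^k}$ by $W_0=1$ and $W_{k+1}=W_k\wr C_p$. Let $T_k$ be the permutation action of $W_k$ on $\cD^{\boxtimes p^k}$, so that $T_{k+1}=T_k\wr C_p$. By Lemma~\ref{lem:stages}, the previous paragraph, and induction on $k$, each $T_k$ has an extension.

Write $n=\sum_ka_kp^k$ in base $p$. A Sylow $p$-subgroup of $G$ is contained in a Sylow $p$-subgroup $P$ of $S_n$. After relabeling, $P=\prod_kW_k^{a_k}$, with the factors acting on disjoint sets of letters. A Deligne product of extensions is an extension of the product action. So the permutation action of $P$ has an extension, and its obstruction class vanishes.

It follows that the obstruction class in $H^4(G,\CC^\times)$ restricts to zero on a Sylow $p$-subgroup of $G$, for every $p$. This cohomology group is annihilated by $|G|$, and restriction to a Sylow $p$-subgroup is injective on its $p$-primary part. Hence the class is zero, and Theorem~\ref{thm:DN}(1) applies.
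\end{proof}

\subsection{Modularity of permutation orbifolds}\label{sec:mod}
We can now complete the proof of the main result.

\begin{theorem}\label{thm:main}
Let $\cD$ be a modular category with Frobenius--Perron object $Q$, let $G\leq S_n$, and let $\cE$ be any extension of the permutation action of $G$ on $\cD^{\boxtimes n}$. Then $\cE^G$ has a unique ribbon structure that extends that of $(\cD^{\boxtimes n})^G$ and has Frobenius--Perron object $\mathsf P(Q)$. With this structure, $\cE^G$ is a modular category with
$$\FPdim(\cE^G)=|G|^2\,\FPdim(\cD)^n.$$
It is semisimple if and only if $\cD$ is.
\end{theorem}

\begin{proof}
The ribbon structure $j^{\boxtimes n}$ of $\cD^{\boxtimes n}$ is $G$-invariant, and its Frobenius--Perron object is $Q^{\boxtimes n}$ [Section~\ref{sec:FP}]. Since $Q\cong Q^*$, the equivariant object $\mathsf P(Q)$ is self-dual. Theorems~\ref{thm:pivotal} and~\ref{thm:criterion} now give the required ribbon structure. It is unique, because distinct equivariant structures on a simple object are not isomorphic. Non-degeneracy and the dimension formula are Lemma~\ref{lem:basic}(3). Finally, a finite tensor category is semisimple if and only if its unit object is projective. This holds for $\cE^G$ exactly when it holds for $\cD^{\boxtimes n}$, that is, for $\cD$.
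\end{proof}

Permutations can also be combined with a symmetry that is already known to be gaugeable.

\begin{corollary}\label{cor:wreath}
Let $T$ be a braided action of $G$ on a non-degenerate braided finite tensor category $\cB$, and let $\Gamma\leq S_n$.
\begin{enumerate}
\item If $T$ has an extension, then so does $T\wr\Gamma$.
\item Suppose that $\cB$ is modular, that $T$ preserves the ribbon structure, and that $w(T)=0$. Then $w(T\wr\Gamma)=0$, so every gauging of $\cB^{\boxtimes n}$ by $G\wr\Gamma$ is modular.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:stages} and Theorem~\ref{thm:exist}. For (2), take a self-dual equivariant structure $v$ on the Frobenius--Perron object $Q$ of $\cB$. Under \eqref{eq:stages}, the object $\mathsf P(Q,v)$ is a self-dual $(G\wr\Gamma)$-equivariant structure on $Q^{\boxtimes n}$. Now apply Theorem~\ref{thm:criterion}.
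\end{proof}

\section{Examples}\label{sec:examples}

We give a non-semisimple and a non-unitary illustration of Theorem~\ref{thm:main}, and then show that the hypothesis $w(T)=0$ in Theorem~\ref{thm:criterion} cannot be dropped.

\begin{example}[Small quantum groups]\label{ex:uq}
Let $\mathfrak g$ be a simple Lie algebra, and let $q$ be a root of unity of odd order $\ell>1$. Assume that $\ell$ is coprime to the determinant of the Cartan matrix, and to $3$ in type $G_2$. The category $\cD$ of finite-dimensional $u_q(\mathfrak g)$-modules is modular \cite{Lyu, Shi}, and its Frobenius--Perron object is the Steinberg module $\mathrm{St}$ \cite[Section~3]{EGNO26}. By Theorems~\ref{thm:exist} and~\ref{thm:main}, each subgroup $G\leq S_n$ yields non-semisimple modular categories of Frobenius--Perron dimension $|G|^2\,\ell^{\,n\dim\mathfrak g}$. They contain $\Rep(G)$, with centralizer $(\cD^{\boxtimes n})^G$, and their Frobenius--Perron object is $\mathrm{St}^{\boxtimes n}$ with its permutation structure.
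\end{example}

\begin{example}[The Yang--Lee category]\label{ex:YL}
Let $\cD$ be the modular fusion category with simple objects $\one$ and $\tau$, where $\tau\otimes\tau\cong\one\oplus\tau$ and $\dim(\tau)=-\varphi^{-1}$ for the golden ratio $\varphi$. The Hopf link with both components colored by $\tau$ evaluates to $-1$. So encircling $\tau$ by $\tau$ multiplies it by $\varphi=\FPdim(\tau)$, and the Frobenius--Perron object is $\tau$ rather than $\one$. All permutation gaugings of $\cD$ are modular, with Frobenius--Perron object lying over $\tau^{\boxtimes n}$.
\end{example}

\begin{example}[A non-zero obstruction]\label{ex:obstruction}
Let $\widetilde G$ be a central extension of $G$ by $Z=\{\pm1\}$. The Drinfeld center $\cZ(\Vect_{\widetilde G})$ contains $\Rep(G)$, and the centralizer of $\Rep(G)$ consists of the objects supported on $Z$. So $\cZ(\Vect_{\widetilde G})$ is a gauging of $\cB:=\cZ(\Vect_Z)$ by $G$, for an action $T$ that fixes the isomorphism class of each simple object.

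Let $\varepsilon\in\Rep(Z)\subseteq\cB$ be the sign representation. Multiply the positive pivotal structure of $\cB$ by the double braiding with $\varepsilon$. The result is a $G$-invariant ribbon structure with Frobenius--Perron object $\varepsilon$. The equivariant structures on $\varepsilon$ are the one-dimensional representations of $\widetilde G$ that are non-trivial on $Z$. The self-dual ones are those with values in $\{\pm1\}$. Hence $w(T)=0$ if and only if $\widetilde G$ splits over $Z$.

For $\widetilde G=\ZZ/4\ZZ$, this ribbon structure extends to a pivotal structure on the gauging, but to no ribbon structure. For $\widetilde G$ the quaternion group of order $8$, it does not even extend to a pivotal structure. Taking the Deligne product with a category from Example~\ref{ex:uq}, with trivial $G$-action, gives non-semisimple examples of both kinds.
\end{example}

Our proof of Theorem~\ref{thm:criterion} uses Theorem~\ref{thm:FP}, and thus characteristic zero. In positive characteristic, a modular category need not have any simple projective object; the Drinfeld double of a non-trivial $p$-group in characteristic $p$ is an example.

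\begin{question}
Are the permutation gaugings of a modular category also modular over an algebraically closed field of positive characteristic?
\end{question}

\end{document}
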